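\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Analyticity and convergent boundary expansions for fast diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, before extinction, every bounded nonnegative solution of the Dirichlet problem for $\pa_tu^p=\Delta u$, $p>1$, has the form $d\,F(x,d^{p+1},t)$ near the boundary. Here $d$ is the distance to the boundary, and $F$ is smooth, and real analytic wherever the boundary is. For integer $p$ this gives space-time analyticity up to an analytic boundary. If the Dirichlet condition is imposed only locally, analyticity fails, and we find the optimal Gevrey exponents that replace it.
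\end{abstract}

\section{Introduction}

Throughout, $\om\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, $d(x)=\mathrm{dist}(x,\pa\om)$, and $1<p<\infty$. We study the fast diffusion equation
\be\label{eq:main}
\pa_tu^p=\Delta u\quad\mbox{in }\om\times(0,\infty)
\ee
under the boundary condition
\be\label{eq:bc}
u=0\quad\mbox{on }\pa\om\times(0,\infty).
\ee
Weak solutions, which go back to Sabinina \cite{Sab}, satisfy $u\in L^2_{loc}([0,\infty);H^1_0(\om))$, $u^p\in C([0,\infty);L^1(\om))$, and \eqref{eq:main} in distributions. A nontrivial bounded nonnegative weak solution is positive in $\om\times(0,T^*)$ and vanishes after a finite extinction time $T^*$. We refer to Bonforte-Figalli \cite{BF} for a survey.

Berryman-Holland \cite{BH} asked how regular such solutions are at the boundary. Continuity up to the boundary is due to Sacks \cite{Sacks} and DiBenedetto \cite{DiB}, and H\"older continuity to Chen-DiBenedetto \cite{CD}. DiBenedetto-Kwong-Vespri \cite{DKV} showed that $u$ is comparable to $d$, and that it is analytic in $x$ in the interior. The question was answered by Jin-Xiong, in \cite{JX19} for Sobolev subcritical and critical $p$ and in \cite{JX22} for all $p$. They proved that $u\in C^\infty(\overline\om\times(0,T^*))$ if $p$ is an integer, and that otherwise $u$ is smooth in $t$ with
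\be\label{eq:JX}
\pa_t^ku(\cdot,t)\in C^{2+p}(\overline\om)\quad\mbox{for all }k\ge0,\ 0<t<T^*.
\ee
Counterparts of \eqref{eq:JX} were obtained by Jin-Ros-Oton-Xiong \cite{JRX} for $0<p<1$ and by Jin-Tu-Xiong-Zheng \cite{JTXZ} for $-1<p<0$. Choi-McCann-Seis \cite{CMS} estimated time and tangential derivatives near extinction. For linear equations modeled on $u_t=x_n^\gamma\Delta u$, Kim-Lee-Yun \cite{KLY} developed a Schauder theory based on finite expansions in fractional powers of $x_n$.

The exponent in \eqref{eq:JX} cannot be raised. These results do not, however, describe the singular part of $u$, nor do they say whether the interior analyticity reaches the boundary. Our main theorem answers both questions.

Near $x_0\in\pa\om$ we use coordinates $(y,r)$, where $r=d(x)$ and $y\in\R^{n-1}$ is a local coordinate of the nearest boundary point. They are taken to be analytic if $\pa\om$ is analytic near $x_0$, and $y$ is absent if $n=1$. Put
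\[
\cM=\{i+(p+1)j:\ i,j=0,1,2,\dots\}.
\]

\begin{thm}\label{thm:main}
Let $n\ge1$, $1<p<\infty$, and let $u$ be a bounded nonnegative weak solution of \eqref{eq:main}--\eqref{eq:bc} with extinction time $T^*>0$. Then $u$ is real analytic in $\om\times(0,T^*)$, and near each $(x_0,t_0)\in\pa\om\times(0,T^*)$,
\be\label{eq:F}
u(x,t)=d(x)\,F\big(x,d(x)^{p+1},t\big),
\ee
where $F$ is positive and $C^\infty$ in a neighborhood of $(x_0,0,t_0)$ in $\R^{n+2}$. If $\pa\om$ is real analytic near $x_0$, then $F$ can be chosen real analytic. In particular, when $\pa\om$ is real analytic:
\begin{itemize}
\item For integer $p$, the solution $u$ is real analytic on $\overline\om\times(0,T^*)$.
\item For every $p$, near each point of $\pa\om\times(0,T^*)$ the quotient $u/d$ is the sum of a uniformly convergent series $\sum_{m\in\cM}c_m(y,t)\,r^m$ with analytic coefficients.
\end{itemize}
\end{thm}

Interior analyticity in $x$ is a local property, so one would like the expansion to converge under local hypotheses alone. We call $u$ a \emph{local solution} at $(x_0,t_0)\in\pa\om\times\R$ if, in a neighborhood of this point in $\overline\om\times\R$, it is continuous, vanishes on $\pa\om\times\R$, and is a positive classical solution of $\pa_tu^p=\Delta u$ elsewhere. The next two theorems show that convergence fails for local solutions, and by exactly how much. We use the convention $0^0=1$.

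\begin{thm}\label{thm:local}
Let $u$ be a local solution at $(x_0,t_0)$. Then \eqref{eq:F} holds with a positive $F\in C^\infty$, so that $u/d$ has an asymptotic expansion $\sum_{m\in\cM}c_m(y,t)r^m$. Near $(x_0,t_0)$,
\be\label{eq:gevt}
|\pa_t^k(u/d)|\le C^{k+1}(k!)^{p+1}\quad\mbox{for all }k.
\ee
Suppose in addition that $\pa\om$ is real analytic near $x_0$, and let $\kappa=\frac{p-1}{p+1}$. Then near $(x_0,t_0)$ we have $|\pa_y^\al\pa_t^k(u/d)|\le C^{|\al|+k+1}\al!\,(k!)^{p+1}$,
\be\label{eq:coef}
|c_m|\le C^{m+1}m^{\kappa m}\quad\mbox{for all }m\in\cM,
\ee
and, for $M=1,2,\dots$,
\be\label{eq:rem}
\Big|\frac ud-\sum_{m\le M}c_mr^m\Big|\le (CM^\kappa r)^M\quad\mbox{whenever }CM^\kappa r\le1.
\ee
If moreover $p$ is an integer, then
\be\label{eq:gevx}
|\nabla_x^ku|\le C^{k+1}(k!)^{\frac{2p}{p+1}}\quad\mbox{for all }k.
\ee
\end{thm}

\begin{thm}\label{thm:sharp}
Let $n\ge2$, $1<p<\infty$, and let $\om$ coincide with $\{x_n>0\}$ near $0$. There is a local solution at $(0,0)$ for which, in every neighborhood of $(0,0)$, none of the exponents $p+1$ in \eqref{eq:gevt}, $\kappa$ in \eqref{eq:coef}, and (for integer $p$) $\frac{2p}{p+1}$ in \eqref{eq:gevx} can be lowered.
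\end{thm}

We add some comments on the statements and their proofs.

(i) Formula \eqref{eq:F} with $F\in C^\infty$ implies the theorem of \cite{JX22}, under the same hypotheses. Our proof does not use that theorem. From the theory of weak solutions we need only their continuity and positivity, which make them local solutions at every point of $\pa\om\times(0,T^*)$.

(ii) If $p$ is not an integer, the recursion \eqref{eq:formal} below gives
\[
c_{p+1}=\frac{\pa_t(c_0^p)}{(p+1)(p+2)}.
\]
In Theorem \ref{thm:main} with analytic $\pa\om$, this analytic function cannot vanish on an open subset of $\pa\om\times(0,T^*)$. Otherwise all the $c_m$ would be locally independent of $t$ there, and then $\pa_tu\equiv0$ by analyticity. Thus the exponent $2+p$ is exact for \emph{every} solution, at almost every point of the lateral boundary.

(iii) The sign condition cannot be dropped. For $p>2$, even the boundedness of $\pa_tu$ fails for some sign-changing solutions; see Proposition \ref{prop:signed}.

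(iv) Several ingredients are adapted from elsewhere. Proposition \ref{prop:holder} follows the boundary argument of Krylov \cite{Kr}; see \cite{KLY,JTXZ} for related estimates. The iteration of difference quotients is that of Caffarelli-Cabr\'e \cite{CC}. Tangential analyticity uses the parameter trick of Angenent \cite{An}, in the localized form of Escher-Pr\"uss-Simonett \cite{EPS}. Kienzler \cite{Ki} applied that trick to porous medium fronts. Passing from tangential analyticity to a convergent expansion is a Fuchsian argument, as in Baouendi-Goulaouic \cite{BG} and, for elliptic boundary problems, Han-Jiang \cite{HJ}.

Section \ref{sec:linear} collects the linear estimates. Section \ref{sec:tang} bounds the time and tangential derivatives of $u/d$. Theorems \ref{thm:main} and \ref{thm:local} are proved in Section \ref{sec:exp}, and the examples are given in Section \ref{sec:ex}. Constants may depend on the solution, but they are independent of the orders of derivatives and expansions unless a subscript indicates otherwise.

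\section{Some linear estimates}\label{sec:linear}

Let $\cP=\rho(x,t)\pa_t-\Delta$, where $\rho>0$ is continuous, and let
\[
Q_R(x,t)=(\om\cap B_R(x))\times(t-R^{p+1},t].
\]
The operator $\cP$ is applied to functions that are $C^{2,1}$ in these cylinders. The number $R_0\in(0,1)$ is so small that $d$ is smooth on $\{d\le R_0\}$ and $\pa\om$ has interior and exterior tangent balls of radius $R_0$.

\begin{lem}\label{lem:barrier}
Let $\bar x\in\pa\om$, $R\le R_0$, $Q_R=Q_R(\bar x,\bar t)$, and
\[
E_R=\{x\in\om\cap B_{R/2}(\bar x):d\ge R/16\}\times[\bar t-R^{p+1}/2,\bar t\,].
\]
Suppose $\rho\le KR^{p-1}$ and $z\ge0$ in $Q_R$. With $c,C>0$ depending only on $n$ and $K$:

\emph{(i)} If $\cP z\ge0$, then $z\ge c\,(d/R)\inf_{E_R}z$ in $Q_{R/8}$.

\emph{(ii)} If $\cP z\le0$ and $z$ vanishes continuously on $\pa\om$, then $z\le C(d/R)\sup_{Q_R}z$ in $Q_{R/8}$.
\end{lem}

\begin{proof}
Rescale to $R=1$ and fix $(x_1,t_1)\in Q_{1/8}$. Let $x_+$ and $x_-$ be the centers of the interior and exterior balls of radius $1/8$ tangent at the boundary point nearest to $x_1$. Set
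\[
\Psi_\pm=\exp\big(-k(|x-x_\pm|^2-\tfrac1{64}+t_1-t)\big)-1.
\]
For large $k$ we have
\[
\cP\Psi_\pm=(\Psi_\pm+1)(k\rho+2nk-4k^2|x-x_\pm|^2)\le0\quad\mbox{where }|x-x_\pm|\ge\tfrac1{16}.
\]

For (i), compare $z$ with $e^{-k}(\inf_{E_1}z)\Psi_+$ in $\{\frac1{16}<|x-x_+|<\frac18\}\times(t_1-\frac14,t_1]$. The inner cylinder lies in $E_1$, and $\Psi_+\le0$ on the rest of the parabolic boundary. Since $\Psi_+(x_1,t_1)\ge c\,d(x_1)$, (i) follows.

For (ii), compare $z$ with $-C(\sup z)\Psi_-$ in $(\om\cap B_{1/2}(x_-))\times(t_1-\frac14,t_1]$. We have $-\Psi_-\ge0$ on $\pa\om$, $-\Psi_-\ge c$ on the rest of the parabolic boundary, and $-\Psi_-(x_1,t_1)\le Cd(x_1)$.
\end{proof}

The following H\"older estimate is the source of all time regularity in this paper.

\begin{prop}\label{prop:holder}
Let $0<\gamma<1$ and $K\ge1$. There are $R_0,\vartheta\in(0,1)$ and $C$, depending only on $\om,p,\gamma,K$, with the following property. Let $x\in\om$, $\ell\le R_0$, and suppose that in $Q_\ell(x,t)$
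\[
K^{-1}\le\frac{\rho}{d^{p-1}}\le K,\qquad|z|\le Ad,\qquad|\cP z|\le\frac A\ell\Big[\Big(\frac d\ell\Big)^{\gamma-1}+\Big(\frac d\ell\Big)^p\Big].
\]
Then
\[
|z(x,t)-z(x,t-h)|\le CA\,(h/\ell^{p+1})^\vartheta d(x)\quad\mbox{for }0<h<\ell^{p+1}.
\]
\end{prop}

\begin{proof}
Write $d_0=d(x)$. If $s\le d_0/2$ and $B_s(x)\times(t-s^2d_0^{p-1},t]\subset Q_\ell(x,t)$, the Krylov-Safonov estimate \cite{KS} in this cylinder gives, for any function $\tilde z$,
\be\label{eq:KS}
|\tilde z(x,t)-\tilde z(x,t-h)|\le C\Big(\frac h{s^2d_0^{p-1}}\Big)^{\vartheta}\big(\sup|\tilde z|+s^2\sup|\cP\tilde z|\big),\quad 0<h<s^2d_0^{p-1}.
\ee
The conclusion is trivial when $h\ge c\ell^{p+1}$. If $d_0\ge\ell/8$, it therefore follows from \eqref{eq:KS} with $\tilde z=z$ and $s=c\ell(\ell/d_0)^{(p-1)/2}$, since then $s^2\sup|\cP z|\le CAd_0$.

Let $d_0<\ell/8$, and let $\bar x$ be the boundary point nearest to $x$. For $R\le\ell/2$ denote by $m_R$, $M_R$ and $\omega(R)$ the infimum, supremum and oscillation of $z/d$ on $Q_R=Q_R(\bar x,t)$. The nonnegative functions $z_1=z-m_Rd$ and $z_2=M_Rd-z$ satisfy $|\cP z_i|\le A'd^{\gamma-1}$ with $A'=CA\ell^{-\gamma}$. One of them, say $z_i$, is at least $R\omega(R)/8$ at $(\bar x+\frac R4\nu,t-\frac34R^{p+1})$, where $\nu$ is the inner normal at $\bar x$. The interior Harnack inequality gives
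\[
z_i\ge cR\omega(R)-CA'R^{1+\gamma}\quad\mbox{on }E_R.
\]
If $R_0$ is small, then $\psi=C_\gamma A'(2R^\gamma d-d^{1+\gamma})$ satisfies $\psi\ge0$ and $-\Delta\psi\ge A'd^{\gamma-1}$ in $Q_R$. Lemma \ref{lem:barrier}(i), applied to $z_i+\psi$, yields
\[
\omega(R/8)\le(1-c)\omega(R)+CA(R/\ell)^\gamma.
\]
After decreasing $\vartheta$, we obtain $\omega(R)\le CA(R/\ell)^{(p+1)\vartheta}$ and $(p+1)\vartheta\le\gamma$.

If $h\ge d_0^{p+1}/4$, we use this bound with $R=Ch^{1/(p+1)}$. Otherwise we use \eqref{eq:KS} with $s=d_0/2$ and $\tilde z=z-m_{2d_0}d$. The last factor in \eqref{eq:KS} is then at most $CAd_0(d_0/\ell)^{(p+1)\vartheta}$.
\end{proof}

For the tangential variables we need a one-dimensional estimate. Here $\|\cdot\|$ is the norm of $L^2(0,1)$.

\begin{lem}\label{lem:ode}
For $\xi\in\R^{n-1}$, $\tau\in\R$ and $f\in L^2(0,1)$, the equation $-z''+(|\xi|^2+i\tau r^{p-1})z=f$ has a unique solution $z\in H^2\cap H_0^1(0,1)$, and
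\be\label{eq:ode}
\|z''\|+|\xi|\|z'\|+|\xi|^2\|z\|+\|\tau r^{p-1}z\|\le C(p)\|f\|.
\ee
\end{lem}

\begin{proof}
Existence and uniqueness follow from the Lax-Milgram lemma. Testing with $\bar z$ gives
\[
\|z'\|^2+|\xi|^2\|z\|^2+|\tau|\int r^{p-1}|z|^2\le2\|f\|\|z\|.
\]
This bounds $\|z\|$ and the two middle terms of \eqref{eq:ode}. In view of the equation, it remains to bound the last term when $\Lambda=|\tau|^{1/(p+1)}\ge1$. The Poincar\'e inequality on $(0,1/\Lambda)$ gives $\Lambda^2\|z\|^2\le\|z'\|^2+|\tau|\int r^{p-1}|z|^2$, whence $\Lambda^2\|z\|\le2\|f\|$.

Let $\omega=|\tau|(r+1/\Lambda)^{p-1}$, so that $|\omega'|\le C\Lambda\omega$. Testing with $\omega\bar z$, we get
\[
\int\omega|z'|^2+|\tau|\int\omega r^{p-1}|z|^2\le2\|f\|\|\omega z\|+C\Lambda\int\omega|z'||z|.
\]
Since $\omega\le C(|\tau|r^{p-1}+\Lambda^2)$, Young's inequality gives $\|\omega z\|^2\le C(\|f\|+\Lambda^2\|z\|)\|\omega z\|$.
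\end{proof}

The last lemma converts bounds on pure derivatives into bounds on mixed ones.

\begin{lem}\label{lem:mixed}
Let $\sigma\ge1$, and let $f(y,t)$ be smooth in an open box, with $|\pa_y^\al f|\le A^{|\al|+1}\al!$ and $|\pa_t^kf|\le A^{k+1}(k!)^\sigma$. Then $|\pa_y^\al\pa_t^kf|\le C^{|\al|+k+1}\al!(k!)^\sigma$ in any compactly contained box, where $C$ depends only on $A$, $\sigma$ and the boxes.
\end{lem}

\begin{proof}
Let $j=|\al|$. Take cutoffs $\chi_1(y)$ and $\chi_2(t)$, equal to one on an intermediate box, with $|\nabla^i\chi_1|\le(C(j+1))^i$ for $i\le2j$ and $|\chi_2^{(i)}|\le(C(k+1))^i$ for $i\le2k$; see \cite[Theorem 1.4.2]{Ho}. For $g=\chi_1\chi_2f$, integration by parts and the Leibniz rule give
\[
\|\pa_y^\al\pa_t^kg\|_{L^2}^2\le\|\pa_y^{2\al}g\|_{L^2}\|\pa_t^{2k}g\|_{L^2}\le C^{j+k+1}j^{2j}k^{2\sigma k}.
\]
The Sobolev embedding finishes the proof.
\end{proof}

\section{Estimates for time and tangential derivatives}\label{sec:tang}

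Let $u$ be a local solution at $(x_0,t_0)$, and $w=u/d$. For $\beta=(\al,k)$ we write $\pa^\beta=\pa_y^\al\pa_t^k$. We speak of the \emph{global case} if $u$ is as in Theorem \ref{thm:main} and $0<t_0<T^*$, and of the \emph{local case} otherwise. Set
\be\label{eq:sk}
(\sigma,\kappa)=\begin{cases}(1,0)&\mbox{in the global case},\\ \big(p+1,\frac{p-1}{p+1}\big)&\mbox{in the local case}.\end{cases}
\ee
This section is devoted to the following estimates.

\begin{thm}\label{thm:tang}
In a neighborhood of $(x_0,t_0)$:

\emph{(i)} $1/C\le w\le C$, and $\pa^\beta w$ and $\pa^\beta\pa_r^iu$ are bounded for every $\beta$ and $i\le2$.

\emph{(ii)} $|\pa_t^kw|\le C^{k+1}(k!)^\sigma$. In the global case this holds on $\om\times I$ for every compact $I\subset(0,T^*)$.

\emph{(iii)} If $\pa\om$ is real analytic near $x_0$, then $|\pa^\beta w|\le C^{|\al|+k+1}\al!(k!)^\sigma$.
\end{thm}

We use the classical interior estimates for uniformly parabolic equations. If $U$ solves $\pa_tU^p=\Delta U$ in $B_1\times(-1,1)$ and $K^{-1}\le U\le K$, then
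\be\label{eq:interior}
|\pa_t^jU(0,0)|\le C_j,\qquad|\pa_x^\al U(0,0)|\le C^{|\al|+1}\al!,
\ee
with constants depending on $U$ only through $K$. The first bound follows from the Krylov-Safonov and Schauder estimates. For the second, see Friedman \cite{Fr} and also \cite{DKV}.

From now on $b=pw^{p-1}$ and $\rho=pu^{p-1}=d^{p-1}b$. Then $\cP u=0$, and
\be\label{eq:zk}
\cP\pa_t^ku=-d^pg_k,\qquad g_k=\sum_{j=1}^k\binom kj\pa_t^jb\;\pa_t^{k+1-j}w.
\ee

\begin{proof}[Proof of Theorem \ref{thm:tang}(i)]
We may shrink the neighborhood at each step. Indeed, $u$ is a local solution at all nearby boundary points, so each bound then holds on all compact subsets of the original neighborhood.

Step 1. Since $\rho$ is bounded and $u$ is positive and continuous in the interior, Lemma \ref{lem:barrier} gives $1/C\le w\le C$. Applying \eqref{eq:interior} to $s^{-1}u(x+s\,\cdot,t+s^{p+1}\,\cdot)$ with $s=d(x)/2$, we obtain
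\be\label{eq:crude}
|\pa_t^jw|\le C_jd^{-(p+1)j}.
\ee

Step 2. Suppose that $w,\dots,\pa_t^kw$ are bounded. We show that $\pa_t^{k+1}w$ is bounded. Constants in this step may depend on $k$.

By \eqref{eq:zk} and Proposition \ref{prop:holder}, $\varphi=\pa_t^kw(x,\cdot)$ is bounded in some $C^\vartheta$, uniformly in $x$. In the interpolation inequality
\[
|\varphi'|\le C_j\big(h^{\vartheta-1}[\varphi]_{C^\vartheta}+h^{j-1}\sup|\varphi^{(j)}|\big)
\]
take $h=d^{(p+1)(1+\vartheta)}$, and $j$ so large that $(1+\vartheta)(j-1)\ge k+j$. By \eqref{eq:crude},
\be\label{eq:gain}
|\pa_t^{k+1}w|\le Cd^{\gamma-p-1},\qquad\gamma=\vartheta^2.
\ee

Assume now that $\varphi$ is uniformly $s$-H\"older for some $s\in(0,1)$. Then so are $b$ and $g_k$, as functions of $t$. Put $\delta_hf=f(t)-f(t-h)$ and $z=\delta_h\pa_t^ku$. Then $|z|\le Ch^sd$, and by \eqref{eq:zk} and \eqref{eq:gain},
\[
|\cP z|=d^p\big|\delta_hg_k+\delta_hb\;\pa_t^{k+1}w(\cdot,t-h)\big|\le Ch^sd^{\gamma-1}.
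\]
Proposition \ref{prop:holder} gives $|\delta_h\delta_h\varphi|\le Ch^{s+\vartheta'}$, with $\vartheta'>0$ independent of $s$. By the characterization of H\"older classes through second differences, $\varphi$ is uniformly $(s+\vartheta')$-H\"older if $s+\vartheta'<1$, and uniformly Lipschitz if $s+\vartheta'>1$. The equality case is avoided by decreasing $\vartheta'$ slightly. Finitely many repetitions prove the claim. Hence every $\pa_t^kw$ is bounded.

Step 3. Fix $q>n$. The right-hand side of
\be\label{eq:ell}
\Delta\pa_t^ku=r^p\pa_t^{k+1}w^p
\ee
is bounded, so $\pa_t^ku(\cdot,t)$ is bounded in $W^{2,q}$ near $x_0$, uniformly in $t$.

Suppose the same is true of $\pa_y^\al\pa_t^ku$ for all $|\al|\le j$ and all $k$. These functions then have bounded gradients and vanish at $r=0$. Thus $\pa_y^\al\pa_t^kw$ is bounded for $|\al|\le j$, and $r\pa_y^\al\pa_t^kw$ is bounded for $|\al|=j+1$. It follows that the right-hand side of \eqref{eq:ell} has bounded $y$-derivatives up to order $j+1$. The $W^{2,q}$ estimate for tangential difference quotients gives the induction hypothesis for $j+1$. Finally, \eqref{eq:ell} bounds $\pa^\beta\pa_r^2u$.
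\end{proof}

Since $w(y,r,t)=\int_0^1\pa_ru(y,\theta r,t)\,d\theta$, each $\pa^\beta w$ is Lipschitz up to $r=0$.

\begin{proof}[Proof of Theorem \ref{thm:tang}(ii)]
Fix a small $R\le R_0$ and put $t_\pm=t_0\pm R^{p+1}/2$. In the global case let
\[
Q=\om\times(t_-,t_+],\qquad\eta=t-t_-.
\]
In the local case let
\[
Q=(\om\cap B_R(x_0))\times(t_-,t_+],\qquad\eta=\min\{t-t_-,(R-|x-x_0|)^{p+1}\}.
\]
By (i), together with the compactness of $\overline\om$ in the global case, the numbers
\[
N_k=\sup_Q\eta^k|\pa_t^kw|,\qquad B_k=\sup_Q\eta^k|\pa_t^kb|,\qquad G_k=\sum_{j=1}^k\binom kjB_jN_{k+1-j}
\]
are finite. Moreover $\eta^{k+1}|g_k|\le G_k$.

Given $(x,t)\in Q$ and $k\ge1$, define $\ell$ by $\ell^{p+1}=\eta(x,t)/(2k)^\sigma$. In both cases $Q_\ell(x,t)\subset Q$, and $\eta\ge(1-\frac1{2k})^{p+1}\eta(x,t)$ on $Q_\ell(x,t)$. This is the point at which the two values of $\sigma$ arise. By \eqref{eq:zk}, Proposition \ref{prop:holder} applies to $\pa_t^ku$ with $\gamma=1/2$ and
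\[
A=C\eta(x,t)^{-k}(N_k+k^{-\sigma}G_k).
\]
Let $0<\va<1$ and $h=\va\ell^{p+1}$. By the mean value theorem,
\[
|\pa_t^kw(x,t)|\le\frac2h\sup_{[t-h,t]}|\pa_t^{k-1}w(x,\cdot)|+\sup_{0<h'<h}|\pa_t^kw(x,t)-\pa_t^kw(x,t-h')|.
\]
Therefore
\be\label{eq:Nk}
N_k\le C\va^{-1}k^\sigma N_{k-1}+C\va^\vartheta(N_k+k^{-\sigma}G_k).
\ee

Fix $k_0\ge2$. For $\lambda>0$ put
\[
\hat N_k=\frac{\lambda^kN_k}{(k!)^\sigma},\qquad\hat B_k=\frac{\lambda^kB_k}{(k!)^\sigma},\qquad\Phi(\lambda)=\sum_{k=1}^{k_0}\hat N_k.
\]
By the Leibniz rule, such weighted sums are submultiplicative on Taylor polynomials. Expanding $w^{p-1}$ in the binomial series about the value of $w$ at each point, we obtain $\sum_{k=1}^{k_0}\hat B_k\le C\Phi$ as long as $\Phi\le\frac12\inf_Qw$. Also,
\[
\frac{\lambda^kG_k}{k^\sigma(k!)^\sigma}=\frac1\lambda\sum_{j=1}^k\binom kj^{1-\sigma}\Big(\frac{k+1-j}k\Big)^\sigma\hat B_j\hat N_{k+1-j}\le\frac1\lambda\sum_{j=1}^k\hat B_j\hat N_{k+1-j}.
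\]
Summing \eqref{eq:Nk} with these weights over $2\le k\le k_0$ gives, as long as $\Phi\le\frac12\inf_Qw$,
\[
\Phi\le N_1\lambda+C\va^{-1}\lambda\Phi+C\va^\vartheta(\Phi+\lambda^{-1}\Phi^2),
\]
with $C$ independent of $k_0$. Choose first $\va$ and then $\lambda_0$ small, independently of $k_0$. For $\lambda\le\lambda_0$, the bound $\Phi\le(N_1+1)\lambda$ then implies $\Phi\le(N_1+\frac12)\lambda$. The function $\Phi(\lambda)/\lambda$ is continuous and tends to $N_1$ as $\lambda\to0$. Hence $\Phi(\lambda_0)\le(N_1+1)\lambda_0$ for every $k_0$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tang}(iii)]
By (ii) and Lemma \ref{lem:mixed}, applied for each fixed $r$, it is enough to prove $|\pa_y^\al w|\le C^{|\al|+1}\al!$.

Step 1. Place $(x_0,t_0)$ at the origin, with the coordinates $y$ orthonormal there. Replace $u$ by
\[
\frac{u(\ell y,\ell r,b(0)\ell^{p+1}t)}{\ell\,w(0)}.
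\]
Then $u=rw$ solves $u^{p-1}\pa_tu=Lu$ in $\{|y_i|<\pi,\ |t|<\pi,\ 0<r<1\}$, where $L$ has analytic coefficients. As $\ell\to0$, the function $w-1$ and the coefficients of $L-\Delta_{y,r}$ tend to zero uniformly, together with each of their $(y,t)$-derivatives.

For functions $z=\sum z_{\xi,\tau}(r)e^{i(\xi\cdot y+\tau t)}$ that are $2\pi$-periodic in $(y,t)$, define Banach spaces $\mathcal A$ and $\mathcal F$ by the norms
\[
\|z\|_{\mathcal A}=\sum_{\xi,\tau}\|z_{\xi,\tau}\|_{L^\infty(0,1)},\qquad\|z\|_{\mathcal F}=\sum_{\xi,\tau}\|z_{\xi,\tau}\|_{L^2(0,1)}.
\]
Let $\mathcal E$ be the space of $z$ with $z_{\xi,\tau}\in H^2\cap H_0^1$, normed by the sum over $(\xi,\tau)$ of the left-hand side of \eqref{eq:ode}. Then $\mathcal A$ is a Banach algebra, $\mathcal A\cdot\mathcal F\subset\mathcal F$, and $\|z/r\|_{\mathcal A}\le C\|z\|_{\mathcal E}$. The $\mathcal A$-norm is controlled by the suprema of the $(y,t)$-derivatives of order at most $n+1$. By Lemma \ref{lem:ode}, the operator $P_0=r^{p-1}\pa_t-\Delta_{y,r}$ is an isomorphism from $\mathcal E$ onto $\mathcal F$.

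Step 2. Fix smooth cutoffs $\chi$ and $\zeta$ supported in $\{|y|,|t|,|r|<\frac12\}$, with $\chi=1$ near the origin and $\zeta=1$ near $\operatorname{supp}\chi$. For small $\mu\in\R^{n-1}$, the function $u_\mu=u(y+\mu\chi,r,t)$ satisfies
\[
u_\mu^{p-1}(\pa_t+X_\mu)u_\mu=L_\mu u_\mu.
\]
Here $X_\mu$ is a vector field in $y$, $L_\mu$ is a second order operator in $(y,r)$, $X_0=0$ and $L_0=L$. Their coefficients are polynomials in $\mu$, in $(1+\mu\cdot\nabla_y\chi)^{-1}$, in the derivatives of $\chi$, and in the coefficients of $L$ evaluated at $(y+\mu\chi,r)$. So they extend holomorphically to small $\mu\in\mathbb C^{n-1}$, with values in $C^{n+1}$.

Define
\[
\mathcal N(\mu,z)=(1-\zeta)P_0z+\zeta\Big[r^{p-1}\Big(w+\frac zr\Big)^{p-1}(\pa_t+X_\mu)(u+z)-L_\mu(u+z)\Big].
\]
By (i) and the binomial series in $\mathcal A$, this is a holomorphic map from a neighborhood of $(0,0)$ in $\mathbb C^{n-1}\times\mathcal E$ to $\mathcal F$. We have $\mathcal N(0,0)=0$ and
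\[
D_z\mathcal N(0,0)z=P_0z+\zeta\big[(w^{p-1}-1)r^{p-1}\pa_tz+\pa_t(w^{p-1})r^{p-1}z-(L-\Delta_{y,r})z\big].
\]
Fix $\ell$ so small that this is an isomorphism. By the implicit function theorem, the zeros of $\mathcal N$ near $(0,0)$ form the graph of a holomorphic map $\mu\mapsto z(\mu)$.

For real $\mu$, the difference $u_\mu-u$ is supported in $\operatorname{supp}\chi$, so $\mathcal N(\mu,u_\mu-u)=0$. By (i) it belongs to $\mathcal E$ and tends to zero there as $\mu\to0$. Hence $u_\mu-u=z(\mu)$. Where $\chi=1$, this reads
\[
w(y+\mu,r,t)=w(y,r,t)+z(\mu)(y,r,t)/r.
\]
The right-hand side is holomorphic and uniformly bounded for $\mu$ in a fixed complex ball. Cauchy's estimates complete the proof.
\end{proof}

\section{Boundary expansions and proof of the main theorems}\label{sec:exp}

In the coordinates $(y,r)$ we have $\Delta=\pa_r^2+H\pa_r+\Delta_r$, where $\Delta_r$ differentiates only in $y$. Put
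\[
J=\exp\Big(\frac12\int_0^rH\,dr\Big),\qquad v=Jw,\qquad a=w|_{r=0},\qquad D=r\pa_r.
\]
The equation becomes
\be\label{eq:fuchs}
D(D+1)v=r\,\pa_r^2(rv)=\cR(v):=-r^2\mathcal Bv+r^{p+1}J^{1-p}\pa_tv^p.
\ee
Here $\mathcal B$ is a second order operator in $y$. Its coefficients, and $J$, are smooth in $(y,r)$, and analytic if the boundary is. Integrating twice,
\be\label{eq:int}
v=a+\cT\cR(v),\qquad\cT g(r)=\int_0^1\frac{1-\theta}\theta\,g(\theta r)\,d\theta,\qquad\cT r^m=\frac{r^m}{m(m+1)}.
\ee

\begin{prop}\label{prop:smooth}
Every local solution has the form \eqref{eq:F} with a positive $F\in C^\infty$. The asymptotic expansion $V=\sum_{m\in\cM}a_m(y,t)r^m$ of $v$ is the unique formal series satisfying
\be\label{eq:formal}
V=a+\cT\cR(V),
\ee
where the coefficients of $\cR$ are replaced by their Taylor series in $r$.
\end{prop}

\begin{proof}
Let $\mathcal O_M$ be the class of $z$ with $|D^l\pa^\beta z|\le C_{l,\beta}r^M$ for all $l$ and $\beta$. From \eqref{eq:fuchs} we get $Dv=\int_0^1\cR(v)(\theta r)\,d\theta$. Theorem \ref{thm:tang}(i) and induction on $l$ then give $v\in\mathcal O_0$.

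Suppose that $v$ equals a sum $\sum_{m<M}a_mr^m$ with smooth coefficients, modulo $\mathcal O_M$. By Taylor's formula $v^p$ has an expansion of the same kind, because $\cM$ is closed under addition. Since $p+1>2$, $\cR(v)$ has such an expansion modulo $\mathcal O_{M+2}$. By \eqref{eq:int}, so does $v$. This gives the full expansion and \eqref{eq:formal}. Equation \eqref{eq:formal} determines each $a_m$, $m>0$, from the $a_{m'}$ with $m'\le m-2$.

The expansion of $w$ is $\sum c_mr^m=J^{-1}V$. For each $m$ fix one representation $m=i_m+(p+1)j_m$. By Borel's lemma there is a smooth function $F_1(y,r,s,t)$ whose Taylor series in $(r,s)$ is
\be\label{eq:series}
\sum_{m\in\cM}c_m(y,t)\,r^{i_m}s^{j_m}.
\ee
The difference $w-F_1(y,r,r^{p+1},t)$ lies in every $\mathcal O_M$, so its extension by zero to $r\le0$ is smooth. Adding it to $F_1$ gives $F$, which is positive near $(x_0,0,t_0)$ because $a>0$.
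\end{proof}

In the next two propositions $\pa\om$ is analytic near $x_0$, and $(\sigma,\kappa)$ is given by \eqref{eq:sk}. In both cases
\be\label{eq:balance}
\sigma-\kappa(p+1)\le2.
\ee
For $\beta=(\al,k)$ let $N=N(\beta)=|\al|+\sigma k$. Then Theorem \ref{thm:tang}(iii) gives $|\pa^\beta v|\le C^{N+1}N^N$. Let $\mathcal U$ be a small neighborhood of the base point in the variables $(y,t)$, and let $\bar a>0$ be the value of $a$ at that point.

\begin{prop}\label{prop:coef}
On $\mathcal U$, we have $|\pa^\beta a_m|+|\pa^\beta c_m|\le C^{m+N+1}N^Nm^{\kappa m}$ for all $m$ and $\beta$.
\end{prop}

\begin{proof}
For formal series $Z=\sum_{m\in\cM}z_mr^m$ define
\[
\|Z\|=\sum_{m,\beta}W(m,N(\beta))\sup_{\mathcal U}|\pa^\beta z_m|,\qquad W(m,N)=\frac{\va^m\delta^Nm^{(1-\kappa)m}}{(m+N)^{m+N}}.
\]
We first check that this is a Banach algebra norm. Let $E(s,s')=(s+s')^{s+s'}/(s^ss'^{s'})$. The function $\log E$ is nonnegative, concave and homogeneous of degree one on $[0,\infty)^2$, hence superadditive. Also $\binom{i+i'}i\le E(i,i')$ for integers. Therefore
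\[
\binom{\beta+\beta'}\beta E(m,m')^{1-\kappa}\le E(m+N,m'+N').
\]
This says that $\binom{\beta+\beta'}\beta W(m+m',N+N')\le W(m,N)W(m',N')$, as required.

Next, for $0\le j\le h$ and $h\in\{2,p+1\}$,
\[
\frac{W(m+h,N)}{W(m,N+j)}\le C\va^h\delta^{-j}\frac{(m+h)^{(1-\kappa)h}}{(m+N+h)^{h-j}}\le C\va^h\delta^{-j}(m+h)^{j-\kappa h}.
\]
The last exponent is at most $2$ if $h=2$. By \eqref{eq:balance}, the same holds if $(h,j)=(p+1,\sigma)$. Since $\cT$ divides the coefficient of $r^{m+h}$ by $(m+h)(m+h+1)$, the operators
\[
Z\mapsto\cT(r^2\pa_y^\al Z),\ |\al|\le2,\qquad Z\mapsto\cT(r^{p+1}\pa_tZ)
\]
have norm at most $C_\delta\va^2$ for $\va\le1$. We write $\cR$ with the derivatives on the outside,
\[
\cR(Z)=r^2\sum_{|\al|\le2}\pa_y^\al(f_\al Z)+r^{p+1}\pa_t(J^{1-p}Z^p),
\]
where the $f_\al(y,r)$ are analytic.

Choose $\mathcal U$ and $\delta$ so small that $\|a-\bar a\|\le\bar a/4$, and that the Taylor series in $r$ of $f_\al$, $J^{1-p}$ and $J^{-1}$ have norms bounded uniformly for small $\va$. By the binomial series, $Z\mapsto Z^p$ is bounded and Lipschitz on the ball $\|Z-\bar a\|\le\bar a/2$. Thus $Z\mapsto a+\cT\cR(Z)$ is a contraction of this ball when $\va$ is small. Its fixed point solves \eqref{eq:formal}, so it is $V$. Hence $\|V\|+\|J^{-1}V\|<\infty$. The proposition follows from $(m+N)^{m+N}\le2^{m+N}m^mN^N$.
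\end{proof}

It remains to compare the series with the solution.

\begin{prop}\label{prop:rem}
The estimate \eqref{eq:rem} holds near $(x_0,t_0)$, with $\kappa$ as in \eqref{eq:sk}.
\end{prop}

\begin{proof}
Let $|f|_\delta=\sum_\beta\delta^NN^{-N}\sup_{\mathcal U}|\pa^\beta f|$. This is the part $m=0$ of the preceding norm, so it is an algebra norm. After decreasing $\mathcal U$ and $\delta$, we have $|v(\cdot,r)-\bar a|_\delta\le\bar a/4$ for small $r\ge0$, and $|a_m|_\delta\le C^mm^{\kappa m}$ for $m>0$.

Let $V_M=\sum_{m\le M}a_mr^m$ and $r_M=cM^{-\kappa}$. If $c$ is small, independently of $M$, then
\[
\sum_{0<m\le M}|a_m|_\delta\,r_M^m\le\sum_{m\in\cM,\,m>0}(Cc)^m\le\bar a/4.
\]
Hence $V_M^p$ and $J^{-1}V_M$ are convergent series, bounded independently of $M$ in the algebra norm $\sum_m|z_m|_\delta r_M^m$. The series $a+\cT\cR(V_M)-V_M$ is bounded in the same norm with $\delta/2$ in place of $\delta$. By \eqref{eq:formal} it has no terms with $m\le M$. Consequently $z=v-V_M$ satisfies, for $r\le r_M$,
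\be\label{eq:z}
z=\cT[\cR(v)-\cR(V_M)]+f,\qquad|f(\cdot,r)|_{\delta/2}\le C(r/r_M)^M.
\ee

Put $\delta_i=\frac\delta2(1-\frac i{2M})$ for $0\le i\le M$. We have $|v^p-V_M^p|_{\delta_i}\le C|z|_{\delta_i}$. Since $\sup_{N\ge0}(N+j)^je^{-N/2M}\le C_jM^j$, we also have, for any $g$,
\[
|\mathcal Bg|_{\delta_{i+1}}\le CM^2|g|_{\delta_i},\qquad|\pa_tg|_{\delta_{i+1}}\le CM^\sigma|g|_{\delta_i}.
\]
By \eqref{eq:balance}, $M^2r^2+M^\sigma r^{p+1}\le2M^2(r/r_M)^2$ for $r\le r_M$. Therefore
\[
|\cR(v)-\cR(V_M)|_{\delta_{i+1}}\le CM^2(r/r_M)^2|z|_{\delta_i}.
\]
Induction in \eqref{eq:z} now gives $|z(\cdot,r)|_{\delta_i}\le A_i(r/r_M)^i$ for $i\le M$, where
\[
A_0=C,\qquad A_{i+1}=\frac{CM^2}{(i+1)^2}A_i.
\]
Thus $A_M\le C^{M+1}M^{2M}/(M!)^2$, and $|z|\le(Cr/r_M)^M$ with a larger $C$.

Finally, $w=J^{-1}V_M+J^{-1}z$. The terms of $J^{-1}V_M$ with $m\le M$ are the $c_mr^m$, and the remaining ones add up to at most $C(r/r_M)^M$.
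\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Interior analyticity follows from Theorem \ref{thm:tang}(ii), \eqref{eq:interior}, and Lemma \ref{lem:mixed} with $x$ in place of $y$. Proposition \ref{prop:smooth} gives \eqref{eq:F} with $F\in C^\infty$.

Let $\pa\om$ be analytic near $x_0$. Here $(\sigma,\kappa)=(1,0)$. By Proposition \ref{prop:coef}, all the $c_m$ extend holomorphically to one complex neighborhood of the base point, on which $|c_m|\le C^{m+1}$. So \eqref{eq:series} converges to a function $F$ that is analytic in $(y,r,s,t)$. Letting $M\to\infty$ in Proposition \ref{prop:rem}, we get $w=F(y,r,r^{p+1},t)$ for small $r>0$. Since $y$ and the signed distance $r$ are analytic functions of $x$ near $x_0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Everything except \eqref{eq:gevx} is contained in Theorem \ref{thm:tang} and Propositions \ref{prop:smooth}--\ref{prop:rem}. Let $p$ be an integer. Gevrey bounds are preserved by analytic changes of variables, and $1+\kappa=\frac{2p}{p+1}$. So it is enough to bound the $(y,r)$-derivatives of $w$ of order $k$ by $C^{k+1}k!\,k^{\kappa k}$.

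Fix $(y,r,t)$ with $r$ small. Let $M=\lfloor(C_1r)^{-1/\kappa}\rfloor$ with a large constant $C_1$, and let $w_M=\sum_{m\le M}c_mr^m$. Using Proposition \ref{prop:coef} and $m^m\le2^ml^lM^{m-l}$ for $l\le m\le M$, we obtain
\[
|\pa_y^\al\pa_r^lw_M|\le C^{|\al|+l+1}\al!\,l!\,l^{\kappa l}\sum_{m\ge l}(CM^\kappa r)^{m-l}.
\]
The last sum is at most $2$ if $C_1$ is large.

By Proposition \ref{prop:coef} and the rescaled estimate \eqref{eq:interior}, $(w-w_M)(\cdot,t)$ is holomorphic and bounded by $C$ in a complex polydisc of radius $cr$ about $(y,r)$. By \eqref{eq:rem} it is at most $e^{-M}$ in modulus at the real points of this polydisc. The two-constants theorem, applied in each variable, bounds it by $Ce^{-cM}$ on the polydisc of half the radius. By Cauchy's estimates, its derivatives of order $k$ at $(y,r)$ are at most
\[
Ck!\,(C/r)^k\exp(-cr^{-1/\kappa})\le C^{k+1}k!\,k^{\kappa k}.\qedhere
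\]
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Step 1. We construct the solution. It depends only on $(x_1,x_n,t)$. For $\va>0$, let $u_\va$ solve $\pa_tu_\va^p=\Delta u_\va$ in $\{|x_1|<1,\ 0<x_n<1,\ |t|<1\}$ with the values $\va+(1+t_+)x_n$ on the parabolic boundary. This problem is uniformly parabolic, and by comparison
\[
\va+x_n\le u_\va\le\va+(1+t_+)x_n.
\]
By interior estimates, a subsequence converges as $\va\to0$ to a classical solution $u$ with $x_n\le u\le(1+t_+)x_n$. It is a local solution at $(0,0)$, and $u=x_n$ for $t\le0$.

Step 2. We claim that for small $t_1>0$,
\be\label{eq:lower}
c_0(0,t_1)-1\ge\exp(-Ct_1^{-1/p}).
\ee
Let $\ell=t_1^{1/p}$, $\va<\ell$, and $S=\{|x_1|<1,\ 0<x_n<\ell,\ 0<t\le t_1\}$. In $S$ the function $z=u_\va-\va-x_n\ge0$ solves $\cP z=0$ with $\rho=pu_\va^{p-1}\le C\ell^{p-1}$. Put
\[
\Psi=(e^{k\xi}-1)\sin\frac{\pi x_n}\ell,\qquad\xi=x_1-1+\frac{2t}{t_1},\qquad k=\frac{C_2}\ell.
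\]
Since $\rho/t_1\le C/\ell$, for large $C_2$ we have
\[
\cP\Psi=\Big[\Big(\frac{2k\rho}{t_1}-k^2+\frac{\pi^2}{\ell^2}\Big)e^{k\xi}-\frac{\pi^2}{\ell^2}\Big]\sin\frac{\pi x_n}\ell\le0.
\]
On the parabolic boundary of $S$ we have $\Psi\le0$, except where $x_1=1$. There $z=tx_n$ and
\[
\Psi\le\frac{2\pi k}{\ell t_1}e^{2k}\,tx_n\le e^{C/\ell}z.
\]
Hence $z\ge e^{-C/\ell}\Psi$ in $S$. Let $\va\to0$, take $x_1=0$ and $t=t_1$, divide by $x_n$, and let $x_n\to0$. This gives \eqref{eq:lower}.

Step 3. There is no $s\in(1,p+1)$ such that
\be\label{eq:flat}
c_0(0,t)-1\le C(Ck^{s-1}t)^k\quad\mbox{for all integers $k\ge1$ and small }t>0.
\ee
Indeed, the choice $k=\lfloor(eCt)^{-1/(s-1)}\rfloor$ would give the bound $C\exp(-ct^{-1/(s-1)})$, contrary to \eqref{eq:lower}. If \eqref{eq:gevt} held with an exponent $s\in(1,p+1)$, then Taylor's formula at $t=0$ would give \eqref{eq:flat}. So $p+1$ is optimal.

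Step 4. Suppose that \eqref{eq:coef} holds near the origin with some $\kappa'\in[0,\kappa)$ in place of $\kappa$. By Proposition \ref{prop:coef}, the $c_m$ extend holomorphically in $y$ to a fixed polydisc. There they are smooth in $t$ and bounded by $C^{m+1}m^{\kappa m}$. By the two-constants theorem, after increasing $\kappa'$ within $[0,\kappa)$, we have $|c_m|\le C^{m+1}m^{\kappa'm}$ on a smaller polydisc.

The boundary is flat, so $J=1$, $\mathcal B=\Delta_y$ and $V=\sum c_mr^m$. For fixed $t$ we use the algebra norms
\[
\|Z\|_R=\sum_mR^mm^{-\kappa'm}\sup\{|z_m(y)|:\ y\in\mathbb C^{n-1},\ |y_i|<R\}.
\]
If $R_1$ and $|t|$ are small, then $\|V-1\|_{R_1}$ is small. Hence $\|V-1\|_R\le C\|V^p-1\|_R$ for $R\le R_1$. By \eqref{eq:fuchs}, the coefficient of $r^m$ in $\pa_tV^p$ is
\[
(m+p+1)(m+p+2)\,c_{m+p+1}+\Delta_yc_{m+p-1},
\]
where $c_{m'}=0$ for $m'\notin\cM$. Let $s=2+\kappa'(p+1)$, which is less than $p+1$, and let $R_1/2\le R'<R\le R_1$. Cauchy's estimates and the bound $\sup_m(m+1)^j(R'/R)^m\le C_j(R-R')^{-j}$ give
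\[
\|\pa_tV^p\|_{R'}\le C(R-R')^{-s}\|V-1\|_R.
\]
Since $V=1$ at $t=0$, we obtain
\[
\|V(t)-1\|_{R'}\le C(R-R')^{-s}\int_0^t\|V(\tau)-1\|_R\,d\tau.
\]
Iterating $k$ times with $R-R'=R_1/(2k)$ yields $\|V(t)-1\|_{R_1/2}\le(Ck^st)^k/k!$. This implies \eqref{eq:flat}, which is impossible. So $\kappa$ is optimal.

For integer $p$ we have $c_m=\pa_{x_n}^{m+1}u|_{x_n=0}/(m+1)!$. Hence the exponent $1+\kappa$ in \eqref{eq:gevx} is optimal as well.
\end{proof}

We end with the example announced in comment (iii).

\begin{prop}\label{prop:signed}
Let $p>2$. There are initial data in $C_c^\infty(\om)$ and a time $t_*>0$ such that the weak solution of $\pa_t(|u|^{p-1}u)=\Delta u$ with \eqref{eq:bc} satisfies $u(\cdot,t_*)\not\equiv0$ and $\pa_tu\notin L^\infty(\om\times(t_*/2,t_*))$.
\end{prop}

\begin{proof}
Take the data $\varphi-\va\psi$, where $\varphi,\psi\in C_c^\infty(\om)$ are nonnegative, nontrivial, and have disjoint supports. The solution is continuous on $\overline\om\times[0,\infty)$ by \cite{DiB,Sacks}. By comparison, $u^-$ lies below the solution with data $\va\psi$, which by scaling vanishes at a time $C\va^{p-1}$. For small $\va$, the $L^1$ contraction principle shows that $u$ itself is not yet extinct at that time. Let $t_*>0$ be the first time at which $u^-\equiv0$.

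Suppose that $\pa_tu$ is bounded on $\om\times(t_*/2,t_*)$. Testing the equation with $u^-$ gives, for almost every $t$ in this interval,
\[
c\int_\om(u^-)^2\le\int_\om|\nabla u^-|^2\le C\int_\om(u^-)^p\le C\|u^-\|_{L^\infty(\om)}^{p-2}\int_\om(u^-)^2.
\]
So $\|u^-(\cdot,t)\|_{L^\infty(\om)}$ stays away from zero as $t\to t_*$, which contradicts continuity.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, Cauchy problems with characteristic initial hypersurface. \emph{Comm. Pure Appl. Math.} 26 (1973), 455--475.

\bibitem{BH} J. G. Berryman and C. J. Holland, Stability of the separable solution for fast diffusion. \emph{Arch. Rational Mech. Anal.} 74 (1980), 379--388.

\bibitem{BF} M. Bonforte and A. Figalli, The Cauchy-Dirichlet problem for the fast diffusion equation on bounded domains. arXiv:2308.08394.

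\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}. Amer. Math. Soc., 1995.

\bibitem{CD} Y.-Z. Chen and E. DiBenedetto, On the local behavior of solutions of singular parabolic equations. \emph{Arch. Rational Mech. Anal.} 103 (1988), 319--345.

\bibitem{CMS} B. Choi, R. J. McCann and C. Seis, Asymptotics near extinction for nonlinear fast diffusion on a bounded domain. arXiv:2202.02769.

\bibitem{DiB} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation. \emph{Indiana Univ. Math. J.} 32 (1983), 83--118.

\bibitem{DKV} E. DiBenedetto, Y. C. Kwong and V. Vespri, Local space-analyticity of solutions of certain singular parabolic equations. \emph{Indiana Univ. Math. J.} 40 (1991), 741--765.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, A new approach to the regularity of solutions for parabolic equations. In \emph{Evolution Equations}, Dekker, 2003, 167--190.

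\bibitem{Fr} A. Friedman, On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations. \emph{J. Math. Mech.} 7 (1958), 43--59.

\bibitem{HJ} Q. Han and X. Jiang, The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space. arXiv:1801.08348.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, Optimal regularity and fine asymptotics for the porous medium equation in bounded domains. arXiv:2211.06124.

\bibitem{JTXZ} T. Jin, X. Tu, J. Xiong and Z. Zheng, Optimal regularity and fine asymptotics for very fast diffusion equations in bounded domains. arXiv:2608.28984.

\bibitem{JX19} T. Jin and J. Xiong, Optimal boundary regularity for fast diffusion equations in bounded domains. arXiv:1910.05160.

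\bibitem{JX22} T. Jin and J. Xiong, Regularity of solutions to the Dirichlet problem for fast diffusion equations. arXiv:2201.10091.

\bibitem{Ki} C. Kienzler, Flat fronts and stability for the porous medium equation. \emph{Comm. Partial Differential Equations} 41 (2016), 1793--1838.

\bibitem{KLY} T. Kim, K.-A. Lee and H. Yun, Generalized Schauder theory and its application to degenerate/singular parabolic equations. arXiv:2304.08734.

\bibitem{Kr} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983), 75--108.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{Sab} E. S. Sabinina, On a class of non-linear degenerate parabolic equations. \emph{Dokl. Akad. Nauk SSSR} 143 (1962), 794--797.

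\bibitem{Sacks} P. E. Sacks, Continuity of solutions of a singular parabolic equation. \emph{Nonlinear Anal.} 7 (1983), 387--409.

\end{thebibliography}

\end{document}
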